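\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}

\title{Global $\star$-roots as roots of a single complex function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 30G35; secondary 30C25}
\keywords{Slice regular functions, $\star$-roots, stem functions, covering maps}

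\begin{document}

\begin{abstract}
We give a short proof of the theorem of Altavilla and Mongodi that a nondegenerate quaternionic slice function has $k$ global $\star$-roots of order $k$ if its domain meets the real axis, and $k^2$ if it does not. We put the $\star$-roots in explicit bijection with the ordinary $k$-th roots of one complex valued function on a planar open set. This set has one component in the first case and two in the second. The last part recovers the related covering properties and the monodromy, which the proof itself does not need.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note is concerned with the equation $g^{\star k}=f$ in the algebra of quaternionic slice functions, and with the reason why it has $k$ solutions on some domains and $k^2$ on others.

\medskip

In one complex variable such a dichotomy is familiar. A holomorphic function without zeros has $k$ roots of order $k$ on a disc, and $k^2$ on a pair of disjoint discs, since a branch can be chosen on each. We show that the quaternionic dichotomy is an instance of this one.

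\medskip

The result in question is due to Altavilla and Mongodi \cite[Theorems 5.3 and 5.4, Corollary 5.5]{AM}. Let $f=f_0+f_v$ be a slice function on an axially symmetric domain $U\subset\HH$ whose planar section $\cU\subset\C$ has simply connected components. Suppose that $f_0$ and the symmetrizations $f^{\mathsf s}$ and $f_v^{\mathsf s}$ have no zeros. Then $f$ has $k$ $\star$-roots of order $k$ if $U\cap\R\neq\emptyset$, and $k^2$ otherwise, and these are slice regular when $f$ is.

The proof in \cite{AM} first shows that the $k$-th power is a covering of degree $k^2$ between open subsets of $\C\otimes\HH\simeq\C^4$. Its Jacobian is computed with Chebyshev polynomials, and its fibres are counted on a double cover with the Cayley transform. The stem function of $f$ is then lifted. The lifts need not be stem functions, and a separate argument for each kind of domain deals with this. The description of all the roots in terms of one of them depends further on the parity of $k$.

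A second route goes through the $\star$-logarithms of Altavilla and de Fabritiis \cite{AdFlog} and of Gentili, Prezelj and Vlacci \cite{GPV}, which give roots of the form $\exp_\star(\frac1k\log_\star f)$. The work closest to ours is \cite{AMexp}, where the results on roots are recovered from a covering theorem for the exponential of $\C\otimes\HH$. That theorem is proved on the same double cover, using the pair of coordinates $u_0\pm\imath u_1$, which are the eigenvalues in the model $\C\otimes\HH\simeq M_2(\C)$.

\medskip

Our observation is that one eigenvalue is enough, provided that it is regarded as a function on the whole of $\cU$. If $F$ is the stem function of $f$, we take
\[
\lambda=F_0+\imath\sqrt{F_1^2+F_2^2+F_3^2}\;:\;\cU\to\C .
\]
The $\star$-roots of $f$ correspond bijectively to the solutions $\mu:\cU\to\C$ of $\mu^k=\lambda$, and \emph{no symmetry is required of $\mu$}. Thus there is no covering of $\C^4$ to construct, and there are no lifts to select or to glue. The count is the same for both kinds of domain and for every $k$. The only outside fact we use is the existence of roots of a nonvanishing complex function on a simply connected domain. As in the work on logarithms, the hypothesis on $f_0$ is not needed.

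The ingredients have well known precedents. That a root of an element commutes with it is the classical starting point for roots of quaternions and of matrices; see \cite{Niven} and \cite[Chapter 7]{Higham} for these subjects. Commuting slice regular functions and slice preserving square roots are studied in \cite[Proposition 2.10, Corollary 3.2]{AdFexp}. The function $f_v/\sqrt{f_v^{\mathsf s}}$ serves as an imaginary unit in \cite{AdFexp,GPV,AM}. When this unit is constant, our correspondence is the usual extension of a holomorphic function from one slice \cite{GSS}. We prove everything that we use from this list.

\medskip

The paper is arranged in the following way. Section~\ref{prelim} fixes the notation, and Section~\ref{powers} contains one algebraic lemma. Section~\ref{roots} proves the main result, Theorem~\ref{main}, and lists all the roots in terms of one. Section~\ref{covering} is a complement, in which we give short proofs of the covering theorems of \cite{AM} and determine the monodromy.

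\section{Preliminaries on slice functions}\label{prelim}

We use the formalism of Ghiloni and Perotti \cite{GP}. Let $1,i,j,ij$ be the standard basis of $\HH$, and let $\imath$ be the imaginary unit of $\C$, which is central in $\C\otimes\HH$. We write the elements of this algebra as
\[
w=w_0+w_v,\qquad w_v=w_1i+w_2j+w_3ij,\qquad w_0,\dots,w_3\in\C,
\]
and we obtain $\overline w$ by conjugating the four coordinates. Put $\langle x_v,w_v\rangle=x_1w_1+x_2w_2+x_3w_3$ and $\nu(w)=\langle w_v,w_v\rangle$. The multiplication table of $\HH$ gives
\begin{equation}\label{anti}
x_vw_v+w_vx_v=-2\langle x_v,w_v\rangle .
\end{equation}

Let $\cU\subset\C$ be a nonempty open set invariant under conjugation, and let
\[
U=\{\alpha+I\beta\ :\ \alpha+\imath\beta\in\cU,\ I\in\HH,\ I^2=-1\}.
\]

\begin{definition}
For $F:\cU\to\C\otimes\HH$ set $TF(z)=\overline{F(\bar z)}$. We call $F$ a \emph{stem function} if $TF=F$, and a \emph{scalar stem function} if in addition it takes values in $\C$. A stem function $F=A+\imath B$, with $A,B:\cU\to\HH$, induces the \emph{slice function} $f=\cI(F):U\to\HH$ given by
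\[
f(\alpha+I\beta)=A(\alpha+\imath\beta)+IB(\alpha+\imath\beta).
\]
The function $f$ is \emph{slice regular} if $F$ is holomorphic. The \emph{$\star$-product} is defined by $\cI(F)\star\cI(G)=\cI(FG)$.
\end{definition}

One recovers $A$ and $B$ linearly from $f(\alpha\pm i\beta)$. So $f$ determines $F$, and $f$ is continuous exactly when $F$ is. We fix an integer $k\geq2$. A slice function $g=\cI(G)$ is a \emph{$k$-th $\star$-root} of $f$ if $g^{\star k}=f$, that is, if $G^k=F$.

The functions $f_0$, $f_v^{\mathsf s}$ and $f^{\mathsf s}$ are induced by the scalar stem functions $F_0$, $\nu(F)$ and $F_0^2+\nu(F)$. Hence $f_v^{\mathsf s}$ and $f^{\mathsf s}$ have no zeros exactly when $F$ takes values in
\[
D=\{w\in\C\otimes\HH\ :\ \nu(w)\neq0,\ w_0^2+\nu(w)\neq0\}.
\]
The hypothesis in \cite{AM} is that $F$ takes values in the smaller set $\Omega=D\cap\{w_0\neq0\}$.

\begin{lemma}\label{split}
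Every function $\mu:\cU\to\C$ can be written uniquely as $\mu=a+\imath b$, with $a,b$ scalar stem functions. It is continuous, or holomorphic, exactly when $a$ and $b$ are.
\end{lemma}

\begin{proof}
Such a decomposition gives $T\mu=a-\imath b$, and so forces $a=(\mu+T\mu)/2$ and $b=(\mu-T\mu)/(2\imath)$. These are stem functions because $T$ is an antilinear involution. Finally, $T$ preserves continuity and holomorphy.
\end{proof}

Let $C_k\subset\C$ be the group of $k$-th roots of unity. We shall use the following textbook fact, for the exponent $k$ and for the exponent $2$.
\begin{itemize}
\item[(R)] A continuous complex function without zeros on a simply connected domain of $\C^m$ has exactly $k$ continuous $k$-th roots. They differ by constant factors in $C_k$, and they are holomorphic if the function is.
\end{itemize}

\section{Powers in the complexified quaternions}\label{powers}

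Define real polynomials $P,Q$ by the identity $(X+\imath Y)^k=P(X,Y)+\imath Q(X,Y)$ in $\C[X,Y]$. Their explicit form will not matter.

\begin{lemma}\label{alg}
Let $s\in\C\otimes\HH$ satisfy $s_0=0$ and $\nu(s)=1$.
\begin{enumerate}
\item For all $a,b\in\C$ we have $(a+bs)^k=P(a,b)+Q(a,b)s$.
\item If $x\in\C\otimes\HH$ and $x^k=c+rs$, with $c,r\in\C$ and $r\neq0$, then $x=x_0+\langle x_v,s\rangle s$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{anti} we have $s^2=-1$, so (1) follows from the binomial formula. In (2), $x$ commutes with $x^k$, hence with $s$. Then \eqref{anti} gives $x_vs=-\langle x_v,s\rangle$, and we multiply on the right by $-s$.
\end{proof}

\section{Existence and number of global $\star$-roots}\label{roots}

The reduction to a complex equation requires no assumption on the topology of $\cU$.

\begin{proposition}\label{bij}
Let $F$ be a stem function, and let $r$ be a scalar stem function without zeros such that $r^2=\nu(F)$. Put
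\[
S=F_v/r,\qquad \lambda=F_0+\imath r .
\]
For $\mu=a+\imath b$ as in Lemma~\ref{split}, define $\Psi(\mu)=a+bS$. Then $\Psi$ is a bijection
\[
\{\mu:\cU\to\C\ :\ \mu^k=\lambda\}\longrightarrow\{\text{stem functions }G\ :\ G^k=F\}.
\]
If $F$ and $r$ are continuous (holomorphic), then $\Psi(\mu)$ is continuous (holomorphic) exactly when $\mu$ is.
\end{proposition}

\begin{proof}
The function $S$ is a stem function with $S_0=0$ and $\nu(S)=1$. So $G=\Psi(\mu)$ is a stem function, from which we recover $a=G_0$ and $b=\langle G_v,S\rangle$. This shows that $\Psi$ is injective on the set of all functions $\cU\to\C$ and, with Lemma~\ref{split}, proves the last assertion.

As $P$ and $Q$ have real coefficients, $P(a,b)$ and $Q(a,b)$ are scalar stem functions. Hence Lemma~\ref{alg}(1) says that $\Psi(\mu)^k=\Psi(\mu^k)$. Since $F=F_0+rS=\Psi(\lambda)$, we get
\[
\Psi(\mu)^k=F\iff\mu^k=\lambda .
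\]
Finally, let $G$ be any stem function with $G^k=F$. By Lemma~\ref{alg}(2), $G=G_0+\langle G_v,S\rangle S$. Both coefficients are scalar stem functions, so $G$ is in the image of $\Psi$.
\end{proof}

For the rest of the section we work, unless stated otherwise, on the domains of \cite{AM}.

\begin{assumption}\label{basic}
Either $\cU$ is a simply connected domain, in which case it meets $\R$, or $\cU$ is the disjoint union of a simply connected domain $\cU^+$ in the upper half-plane and of its mirror image $\cU^-$.
\end{assumption}

\begin{theorem}\label{main}
Let $f=\cI(F):U\to\HH$ be a continuous slice function with $F(\cU)\subset D$. Then $f$ has exactly $k$ continuous $k$-th $\star$-roots if $\cU\cap\R\neq\emptyset$, and exactly $k^2$ if $\cU\cap\R=\emptyset$. If $f$ is slice regular, so are all these roots.
\end{theorem}

\begin{proof}
We first find a continuous square root $r$ of $\nu(F)$ with $Tr=r$. If $\cU\cap\R=\emptyset$, we choose $r$ on $\cU^+$ by (R) and set $r(z)=\overline{r(\bar z)}$ on $\cU^-$. Otherwise we choose $r$ on $\cU$ by (R). At a real point $t$ we have $F(t)\in\HH$, so $\nu(F(t))>0$ and $r(t)$ is real. The square roots $r$ and $Tr$ of $\nu(F)$ then agree at $t$, hence everywhere.

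The function $\lambda=F_0+\imath r$ has no zeros, since $\lambda\,(F_0-\imath r)=F_0^2+\nu(F)$. By (R) it has exactly $k$ continuous $k$-th roots on each component of $\cU$. So it has $k^n$ on $\cU$, where $n\in\{1,2\}$ is the number of components. If $F$ is holomorphic, so are $r$, $\lambda$ and these roots. Proposition~\ref{bij} concludes the proof.
\end{proof}

\begin{remark}
Continuity is implicit in the lifting argument of \cite{AM}, and the exact count requires it. Existence does not. For an arbitrary stem function with values in $D$, choose $r$ pointwise in the closed upper half-plane, where it is real at real points, and reflect it. Then choose $\mu$ pointwise with $\mu^k=\lambda$. Multiplying $\mu$ by an element of $C_k$ on each component and applying $\Psi$ gives $k^n$ distinct $\star$-roots.
\end{remark}

We now describe all the roots in terms of one. With $S$ as above, put
\[
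\varepsilon_m=\cos\frac{2\pi m}{k}+\sin\frac{2\pi m}{k}\;\cI(S),\qquad m\in\Z_k .
\]
If $\cU\cap\R=\emptyset$, let $J$ be the scalar stem function equal to $\pm\imath$ on $\cU^\pm$, and put $\ell_\pm=\cI\big((1\mp JS)/2\big)$.

\begin{corollary}
Let $g$ be one of the roots in Theorem~\ref{main}. The complete list of these roots, without repetitions, is
\[
\begin{array}{lll}
g\star\varepsilon_m, & m\in\Z_k, & \text{if }\cU\cap\R\neq\emptyset,\\[3pt]
g\star(\varepsilon_m\star\ell_++\varepsilon_{m'}\star\ell_-), & m,m'\in\Z_k, & \text{if }\cU\cap\R=\emptyset.
\end{array}
\]
\end{corollary}

\begin{proof}
Since $S^2=-1$, the map $\Psi$ preserves sums and products. It sends the constant $e^{2\pi\imath m/k}$ to the stem function of $\varepsilon_m$, and the indicator function $(1\mp\imath J)/2$ of $\cU^\pm$ to that of $\ell_\pm$. The continuous roots of $\lambda$ are obtained from one of them by multiplying by an element of $C_k$ on each component.
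\end{proof}

\begin{example}
Let $f(q)=q+\cos(q)\,i+\sin(q)\,j$. We can take $r=1$, so that $\lambda(z)=z+\imath$. Thus $f$ has $k$ slice regular $k$-th $\star$-roots on the half-space $\{q_0>0\}$, and $k^2$ once the real axis is removed from it. On the shell $\{2<|q|<3\}$ Assumption~\ref{basic} fails, but Proposition~\ref{bij} still applies. There $f$ has no continuous $k$-th $\star$-root, because $z+\imath$ has no continuous $k$-th root on the annulus $\{2<|z|<3\}$.
\end{example}

\section{Covering properties and monodromy}\label{covering}

The proof of Theorem~\ref{main} is complete. In this section we recover the covering results that accompany it in \cite{AM}. Let $\sigma_k(x)=x^k$ on $\C\otimes\HH$. For $s$ as in Lemma~\ref{alg} and $\alpha,\beta\in\C$, let $[\alpha,\beta;s]$ be the element $a+bs$ with $a+\imath b=\alpha$ and $a-\imath b=\beta$. These are the coordinates used in \cite{AMexp}. As $(a\pm\imath b)^k=P(a,b)\pm\imath Q(a,b)$, we have
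\begin{equation}\label{diag}
[\alpha,\beta;s]^k=[\alpha^k,\beta^k;s],\qquad [\alpha,\beta;s]=[\beta,\alpha;-s].
\end{equation}

\begin{theorem}\label{cover}
The map $\sigma_k:\sigma_k^{-1}(D)\to D$ is a holomorphic covering of degree $k^2$. Hence so is its restriction over $\Omega$.
\end{theorem}

\begin{proof}
On a ball $B\subset D$ use (R) to choose holomorphic functions $r,\mu_+,\mu_-$ of $w$ with $r^2=\nu(w)$ and $\mu_\pm^k=w_0\pm\imath r$. By Lemma~\ref{alg}(2) and \eqref{diag}, the fibre over $w\in B$ consists of the $k^2$ distinct points
\[
h_{\xi,\eta}(w)=[\xi\mu_+,\eta\mu_-;w_v/r],\qquad(\xi,\eta)\in C_k^2 .
\]
The images of these holomorphic sections are the sets $\{x\in\sigma_k^{-1}(B):x=h_{\xi,\eta}(x^k)\}$. They form a finite partition of $\sigma_k^{-1}(B)$ into relatively closed sets, so they are open, and $B$ is evenly covered.
\end{proof}

This is \cite[Theorem 4.4]{AM}, with the domain of the covering taken to be $\sigma_k^{-1}(\Omega)$. The next statement contains \cite[Proposition 6.5]{AM}.

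\begin{proposition}
Over either $D$ or $\Omega$, the monodromy group of $\sigma_k$ is $C_k^2\rtimes\Z_2$, acting on the fibre $C_k^2$ by translations and by the exchange of the two factors. The covering automorphisms are the maps $x\mapsto\xi x$ with $\xi\in C_k$. In particular the covering is not normal.
\end{proposition}

\begin{proof}
The sets $D$, $\Omega$ and $M=\{(\alpha,\beta)\in\C^2:\alpha\beta(\alpha^{2k}-\beta^{2k})\neq0\}$ are complements of complex hypersurfaces, hence path connected. Fix $(\alpha,\beta)\in M$. Over the base point $[\alpha^k,\beta^k;i]\in\Omega$, give the label $(\xi,\eta)$ to the point $[\xi\alpha,\eta\beta;i]$.

Continue $r$ and $\mu_\pm$ along a loop. The triple $(\mu_+,\mu_-,w_v/r)$ goes from $(\alpha,\beta,i)$ either to $(\xi'\alpha,\eta'\beta,i)$ or to $(\xi'\beta,\eta'\alpha,-i)$, with $\xi',\eta'\in C_k$. By \eqref{diag}, the loop sends $(\xi,\eta)$ to $(\xi\xi',\eta\eta')$ or to $(\eta\eta',\xi\xi')$, respectively. Every case occurs for a loop in $\Omega$. Indeed, join $(\alpha,\beta)$ to the required pair by a path $(\alpha_t,\beta_t)$ in $M$, $0\le t\le1$, and take $[\alpha_t^k,\beta_t^k;s_t]$ with $s_t=i$ or $s_t=i\cos\pi t+j\sin\pi t$.

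A covering automorphism is determined by its action on the fibre, and this action commutes with the monodromy. Commuting with all translations, it is a translation by some $(\xi,\eta)$. Commuting with the exchange, it has $\xi=\eta$. This action is realized by $x\mapsto\xi x$.
\end{proof}

\begin{remark}
By \eqref{diag}, the lifted power map $\mathfrak s_k$ of \cite{AM} is $(\alpha,\beta,s)\mapsto(\alpha^k,\beta^k,s)$. Its automorphism group $C_k^2$ acts by multiplication on $\alpha$ and $\beta$, whatever the parity of $k$.
\end{remark}

We end with \cite[Theorem 3.4]{AM}, on finite slice regular maps. Here the standard argument for proper local homeomorphisms suffices. As usual, we call a map \emph{finite} if it has finite fibres and is closed as a map onto its image.

\begin{proposition}
Let $f:U\to\HH$ be a finite map of class $C^1$ on an open set $U\subset\HH$, for instance a finite slice regular function. Let $K$ be its set of critical values and $U'=U\setminus f^{-1}(K)$. Then $f:U'\to f(U')$ is a covering map.
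\end{proposition}

\begin{proof}
The critical set is closed in $U$, so $K$ is closed in $f(U)$ and $U'$ is open. Let $p\in f(U')$. By the inverse function theorem, its preimages have disjoint open neighbourhoods $N_1,\dots,N_d\subset U'$, each mapped diffeomorphically onto an open set. Then
\[
V=\bigcap_m f(N_m)\setminus f\Big(U\setminus\bigcup_m N_m\Big)
\]
is an open neighbourhood of $p$. Its preimage is the disjoint union of the open sets $N_m\cap f^{-1}(V)$, and each of these is mapped diffeomorphically onto $V$.
\end{proof}

\begin{remark}
Finite fibres alone would not be enough. For $f(q)=q^2$ on $\{q_0>-1\}$, the set $f(U')=\HH\setminus(-\infty,0]$ is connected, yet $1/4$ has two preimages and $4$ has one.
\end{remark}

\end{document}
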